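\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title[A short proof of non-uniqueness in law]{A short proof of non-uniqueness in law for the three-dimensional stochastic Navier--Stokes equations with dissipation exponent below one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
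Yamazaki proved that uniqueness in law fails for the three-dimensional Navier--Stokes equations with dissipation $(-\Delta)^m$, $0<m<\frac12$, and additive or linear multiplicative noise. We give a short, self-contained proof that treats both noises at once. It uses one explicit shear wave at a time, and no Beltrami flows, flow maps or Schauder estimates. The iteration step requires no smallness and loses only powers of one norm, so it runs on the whole time axis and no solution has to be extended past a stopping time. The solutions are adapted to the noise, H\"older continuous in space, and start from any prescribed $H^2$ datum.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from physics and mathematics}
Fractional powers of the Laplacian model dissipation in geophysical flows. Since the work of Lions \cite{L69} they have also served to measure how much dissipation a fluid equation needs in order to be well posed. For randomly forced fluids one may hope that the statistics of the flow are determined by the initial state even when single trajectories are not. We are concerned with the failure of this property for
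\begin{equation}\label{eq}
du+[(-\Delta)^m u+\dv(u\otimes u)+\nabla\pi]\,dt=F(u)\,dB,\qquad \dv u=0,
\end{equation}
on $\T^3=(\mathbb R/2\pi\mathbb Z)^3$, with $m\in(0,\frac12)$. Let $L^2_\sigma$ be the space of divergence-free $L^2$ fields of mean zero. We consider two noises.
\begin{itemize}
\item[(A)] $F\equiv1$, and $B$ is a $GG^*$-Wiener process in $L^2_\sigma$ with $\Tr((-\Delta)^2GG^*)<\infty$.
\item[(M)] $F(u)=u$, and $B$ is a real-valued Wiener process.
\end{itemize}
Throughout, $B$ is given on a probability space $(\Omega,\mathcal F,\mathbf P)$ and $(\mathcal F_t)_{t\ge0}$ is its augmented filtration.

\begin{define}\label{def}
A \emph{weak solution} of \eqref{eq} with datum $\uin\in L^2_\sigma$ is an adapted process $u$ with paths in $C([0,\infty);H^{-3})\cap L^\infty_{\mathrm{loc}}([0,\infty);L^2_\sigma)$ such that
\begin{equation}\label{weak}
\langle u(t)-\uin,\psi\rangle=\int_0^t\big[\langle u\otimes u,\nabla\psi\rangle-\langle u,(-\Delta)^m\psi\rangle\big]dr+\int_0^t\langle F(u)\,dB,\psi\rangle
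\end{equation}
for all $t\ge0$ and $\psi\in C^\infty\cap L^2_\sigma$, and such that, for some $\gamma'>0$ and all $t,p\ge1$,
\begin{equation}\label{M3}
\mathbb E\Big[\sup_{r\le t}\|u(r)\|_{L^2}^{p}+\int_0^t\|u(r)\|^2_{\dot H^{\gamma'}}dr\Big]<\infty .
\end{equation}
\emph{Non-uniqueness in law} holds on a time interval if two weak solutions with the same datum have different laws on that interval.
\end{define}

Such solutions give martingale solutions and probabilistically weak solutions in the sense of \cite{Y21}; see Subsection \ref{canon}.

\subsection{Previous works}
Continuous Euler flows that do not conserve energy were first constructed by De Lellis and Sz\'ekelyhidi \cite{DS13}, by convex integration with Beltrami waves. A streamlined version is in \cite[Sec.~5]{BV19}, and the deterministic equations with weak dissipation are treated in \cite{CDD18,D19}. Hofmanov\'a, Zhu and Zhu \cite{HZZ19} proved non-uniqueness in law for \eqref{eq} with $m=1$. They construct a solution up to a stopping time, continue it by gluing martingale solutions, and compare the result with a Galerkin solution. Yamazaki \cite{Y21} carried this out for $m\in(0,\frac12)$ and both noises, using Beltrami waves composed with random flow maps. Rehmeier and Schenke \cite{RS21} independently settled the additive case.

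Later works dispense with the gluing. Chen, Dong and Zhu \cite{CDZ22} build global solutions by iterating moment bounds. For additive noise, global H\"older solutions of the Euler equations were obtained in \cite{LZ24,Lu24,LLZ25}, and those of \eqref{eq} by Kinra and Koley \cite{KK24}. The last two of these four papers improve the H\"older exponent considerably. The proofs closest to ours in purpose are \cite{KK24} and \cite{Lu24}. The first uses Beltrami waves, transport estimates, cutoffs of the noise, and both pathwise and moment bounds. The second avoids transport equations through the partition of velocity space of \cite{DS13}, with eight families of Beltrami waves, and tracks all moments at every step. For deterministic Euler flows in $L^2$, where no continuity is sought, Demmel and Wiedemann \cite{DW26} recently gave a short self-contained construction with plane waves.

Several of our ingredients are borrowed. Fast oscillation in time, compensated by a temporal corrector, is due to Cheskidov and Luo \cite{CL22,CL23}. Giri and Radu \cite{GR23} use disjoint time supports to separate the directions in a H\"older scheme. Explicit phases that solve the transport equation only approximately go back to \cite{DS13}. The exponential transformation and the random clock for multiplicative noise appear in \cite{CFF19}. Starting from a growing shear flow is taken from \cite{BV19,HZZ19,Y21}. Remark \ref{new} describes what is added here.

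\section{Statement of main results}

We write $\|f\|_{C_tE}=\sup_{r\le t}\|f(r)\|_E$.

\begin{theorem}\label{T1}
Let $m\in(0,\frac12)$ and assume (A) or (M). There is $\gamma=\gamma(m)\in(0,1)$ with the following property. Let $\uin\in H^2\cap L^2_\sigma$ be deterministic, and let $T>0$, $N\ge0$, $\kappa\in(0,1)$. Then there are an a.s.\ strictly positive stopping time $\ft$ with $\mathbf P(\ft\ge T)>\kappa$ and a weak solution $u$ of \eqref{eq} with datum $\uin$ and paths in $C([0,\infty);C^\gamma)$, such that
\begin{gather}
\mathbb E\|u\|^p_{C_tC^\gamma}<\infty\quad\text{for all }t,p\ge1,\label{mom}\\
\operatorname*{ess\,sup}_{\omega\in\Omega}\|u\|_{C_{\ft}C^\gamma}<\infty,\label{esssup}\\
\|u(T)\|_{L^2}>N\quad\text{on }\{\ft\ge T\}.\label{growth}
\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
Let $m\in(0,\frac12)$ and assume (A) or (M). For every deterministic $\uin\in H^2\cap L^2_\sigma$, non-uniqueness in law holds for \eqref{eq} on $[0,\infty)$ and on $[0,T]$ for every $T>0$. More precisely, for each $T$ there are infinitely many weak solutions with datum $\uin$ that satisfy \eqref{mom} and whose laws at time $T$ are pairwise different.
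\end{theorem}

\begin{remark}
These statements contain the four main theorems of \cite{Y21}. The hypothesis there in the additive case is $\Tr((-\Delta)^{\frac52-m+2\sigma}GG^*)<\infty$ for some $\sigma>0$. It implies (A) because $\frac52-m>2$. Given $K>1$, the choices
\[
N=K\|\uin\|_{L^2}+K(T\Tr(GG^*))^{1/2}\qquad\text{and}\qquad N=Ke^{T/2}\|\uin\|_{L^2}
\]
in Theorem \ref{T1} give \cite[Theorems 2.1 and 2.3]{Y21}. Theorem \ref{T2} gives \cite[Theorems 2.2 and 2.4]{Y21}.

The proof yields a single $\gamma$ for all $m\le\frac14$. For $m<\min(\gamma,\frac14)$ the solutions therefore have the Leray--Hopf regularity $L^\infty_tL^2_x\cap L^2_t\dot H^m_x$, as in \cite[Remark 2.1]{Y21}. As there, $\gamma$ is very small and no energy inequality is claimed.
\end{remark}

\begin{remark}\label{new}
Three choices make the proof short.
\begin{enumerate}
\item Only one wave is present at any time. It has frequency $\lambda$ and lives for a time $\mu/\lambda$, where $\mu$ is a small power of $\lambda$. Switching it on and off costs a factor $1/\mu$. In so short a time its transported phase differs from a linear one by a slowly varying function. Hence there are no interactions and no flow maps, and the only oscillatory estimate needed is the elementary Lemma \ref{fourier}.
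\item The amplitude of a wave is a time integral of the past stress. The construction is thus adapted, and it uses no time regularity of the noise, the velocity or the stress beyond continuity. We need no mollification in time and no Ornstein--Uhlenbeck process.
\item The iteration step has no smallness hypothesis, and all its losses are powers of a single norm. One deterministic sequence of frequencies therefore works for every path of the noise and for all times. The moments of the solution are estimated once, at the end.
\end{enumerate}
\end{remark}

\section{Preliminaries}

We write $\|f\|_{C_{t,x}}$ for the supremum of $|f|$ on $[0,t]\times\T^3$, $f^{\otimes2}=f\otimes f$, and $\langle k\rangle=(1+|k|^2)^{1/2}$. Besides It\^o's formula, we use the following standard facts. The space $H^2(\T^3)$ is an algebra and embeds in $C^{1/2}$. For $\vartheta\in(0,1)$ we have $\|f\|_{C^{\vartheta/2}}\lesssim\|f\|_{C^0}^{1-\vartheta}\|f\|_{C^{1/2}}^{\vartheta}$, and $C^\gamma\subset H^{\gamma'}$ for $\gamma'<\gamma$. In case (A), $B$ is a Wiener process with continuous paths in $H^2$. Put
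\[
\beta(t)=\|B\|_{C_tH^2}\ \text{ in case (A)},\qquad \beta(t)=\sup_{r\le t}|B(r)|\ \text{ in case (M)}.
\]
By Fernique's theorem \cite[Ch.~2]{DZ14}, for each $t$ there is $\epsilon>0$ such that
\begin{equation}\label{fernique}
\mathbb E\,e^{\epsilon\beta(t)^2}<\infty.
\end{equation}

Let $\mathcal M$ denote the spatial mean and $\PP=\Id-\nabla\Delta^{-1}\dv-\mathcal M$ the projection onto $L^2_\sigma$. For a vector field $f$ set
\[
\cR f=\nabla\Delta^{-1}\PP f+(\nabla\Delta^{-1}\PP f)^{\top}.
\]
Then $\cR f$ is symmetric, $\dv\cR f=\PP f$, and $\cR\PP=\cR$. Say that a Fourier multiplier has \emph{gain} $s$ if its symbol is bounded by an absolute constant times $\langle k\rangle^{-s}$. Thus $\PP$ has gain $0$, the operators $\cR$, $\nabla\Delta^{-1}$, $\mathcal M$ have gain $1$, and $\cR(-\Delta)^m$ has gain $1-2m>0$. All of them are bounded on $H^2$.

\begin{lemma}\label{geom}
Let $\xi_0,\dots,\xi_5$ be the vectors $e_i\pm e_k$, $1\le i<k\le3$. If $\xi_j=e_i\pm e_k$, let $\eta_j$ be the third standard basis vector, so that $\xi_j\cdot\eta_j=0$. The matrices $\xi_j^{\otimes2}$ form a basis of the symmetric $3\times3$ matrices, and $\sum_j\xi_j^{\otimes2}=4\,\Id$.
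\end{lemma}

\begin{proof}
The difference of $(e_i+e_k)^{\otimes2}$ and $(e_i-e_k)^{\otimes2}$ is $2(e_i\otimes e_k+e_k\otimes e_i)$, and their sum is $2(e_i^{\otimes2}+e_k^{\otimes2})$. The three differences span the off-diagonal symmetric matrices. The three sums span the diagonal ones and add up to $4\,\Id$.
\end{proof}

\begin{lemma}\label{fourier}
\emph{(i)} Let $\mu\ge1$ and let $\bar f$ be the part of $f$ with frequencies $|k|\le\mu$. Then
\[
\|f-\bar f\|_{C^0}\lesssim\mu^{-1/2}\|f\|_{H^2},\qquad \|\bar f\|_{C^\ell}\lesssim_\ell\mu^\ell\|f\|_{H^2}\quad(\ell\ge0).
\]
\emph{(ii)} If $\mathcal K$ has gain $s\in[0,1]$ and $n\in\mathbb Z^3$, then $\|\mathcal K(fe^{in\cdot x})\|_{C^0}\lesssim\langle n\rangle^{-s}\|f\|_{H^3}$.
\end{lemma}

The proof is in Subsection \ref{further}.

\section{Proofs of Theorems \ref{T1}--\ref{T2}}

\subsection{Proof of Theorem \ref{T2} assuming Theorem \ref{T1}}
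Fix $T>0$. Suppose that finitely many solutions $u_1,\dots,u_n$ with datum $\uin$ have been found, where $n\ge0$. Choose $N$ so large that $\mathbf P(\|u_i(T)\|_{L^2}>N)<\frac12$ for all $i$. Theorem \ref{T1} with $\kappa=\frac12$ gives a solution $u_{n+1}$ with the same datum and $\mathbf P(\|u_{n+1}(T)\|_{L^2}>N)>\frac12$. Its law at time $T$ differs from all the previous ones, and we continue by induction. These solutions are defined on $[0,\infty)$ and their laws already differ on $[0,T]$. \qed

\subsection{Proof of Theorem \ref{T1} assuming Proposition \ref{step}}
Set
\[
(Y,Z)=(1,\ \uin+B)\ \text{ in case (A)},\qquad (Y,Z)=(e^{B(t)-t/2},\ \uin)\ \text{ in case (M)}.
\]
After discarding a null set, $Y>0$ and $Z\in H^2\cap L^2_\sigma$ are continuous in time for every $\omega$. Consider
\begin{equation}\label{sub}
v(t)=Z(t)-\int_0^t\big[Y\,\PP\dv(v^{\otimes2}+R)+(-\Delta)^mv\big]dr .
\end{equation}
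Suppose that $v$ is adapted, continuous in $(t,x)$, takes values in $L^2_\sigma$, and solves \eqref{sub} with $R=0$ in the sense of distributions. Then $u=Yv$ satisfies \eqref{weak}. In case (A) this is immediate. In case (M) it follows from It\^o's product rule, since $dY=Y\,dB$ and $\langle v,\psi\rangle$ is $C^1$ in time.

A \emph{subsolution} is an adapted pair $(v,R)$ with paths in $C([0,\infty);H^2)$ that satisfies \eqref{sub}, where $v$ takes values in $L^2_\sigma$ and $R$ is a symmetric matrix field. Its \emph{size} is
\[
X(t)=2+\|v\|_{C_tH^2}+\|R\|_{C_tH^2}+\sup_{r\le t}Y(r)^{-1}.
\]

\begin{proposition}\label{step}
There is an integer $C_0=C_0(m)\ge2$ with the following property. For every subsolution $(v,R)$ of size $X$ and every integer $\mu\ge1$, there is a subsolution $(\tilde v,\tilde R)$ of size $\tilde X$ such that, for all $\omega$ and all $t\ge0$,
\begin{subequations}
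\begin{align}
\|\tilde R\|_{C_{t,x}}&\le\mu^{-1/2}X(t)^{C_0},\label{Pa}\\
\|\tilde v-v\|_{C_{t,x}}&\le C_0\|R\|_{C_{t,x}}^{1/2}+\mu^{-1/4}X(t)^{C_0},\label{Pb}\\
\tilde X(t)&\le(\mu X(t))^{C_0}.\label{Pc}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1} assuming Proposition \ref{step}]
\emph{Step 1: the first subsolution.} Let $U=(\sin x_3,0,0)$, so that $\dv U^{\otimes2}=0$. For a constant $M\ge1$ to be chosen, put
\[
v_0=Z+MtU,\qquad R_0=(MtU)^{\otimes2}-v_0^{\otimes2}-Y^{-1}\cR\big(MU+(-\Delta)^mv_0\big).
\]
The integrand in \eqref{sub} then equals $-MU$, so $(v_0,R_0)$ is a subsolution. The terms of $R_0$ that are quadratic in $M$ cancel. Hence its size satisfies
\begin{equation}\label{X0}
X_0(t)\le c(t)\,M e^{2\beta(t)},
\end{equation}
where $c$ is a deterministic non-decreasing function that depends only on $\uin$.

\emph{Step 2: the iteration.} Let $b=32C_0^3$, let $\mu_0$ be an integer with $\log\mu_0\ge16C_0^3$, and let $\mu_q=\mu_0^{b^q}$. Define $(v_{q+1},R_{q+1})$ by applying Proposition \ref{step} to $(v_q,R_q)$ with $\mu=\mu_q$. Fix $\omega$ and $t$, and let $X_q=X_q(t)$ be the sizes. By \eqref{Pc} and induction,
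\[
C_0\log X_q\le C_0^{q+1}\log X_0+\sum_{j<q}C_0^{q+1-j}b^j\log\mu_0\le C_0^{q+1}\log X_0+\frac{2C_0^2}{b}\log\mu_q .
\]
We have $2C_0^2/b\le\frac1{16}$. Young's inequality gives $C_0^{q+1}\log X_0\le C_0^{3q+3}+(\log X_0)^{3/2}$, and $C_0^{3q+3}\le C_0^3b^q\le\frac1{16}\log\mu_q$. Therefore
\begin{equation}\label{Xq}
X_q^{C_0}\le\Lambda\,\mu_q^{1/8},\qquad\text{where }\ \Lambda=\Lambda(t)=\exp\big((\log X_0(t))^{3/2}\big).
\end{equation}

\emph{Step 3: convergence.} In this step implicit constants depend only on $m$. By \eqref{Pa} and \eqref{Xq}, $\|R_{q+1}\|_{C_{t,x}}\le\Lambda\mu_q^{-3/8}$. For $q\ge1$, \eqref{Pb} and \eqref{Xq} then give
\begin{align*}
\|v_{q+1}-v_q\|_{C_{t,x}}&\le C_0\Lambda^{1/2}\mu_{q-1}^{-3/16}+\Lambda\mu_q^{-1/8}\lesssim\Lambda\mu_{q-1}^{-1/8},\\
\|v_{q+1}-v_q\|_{C_tC^{1/2}}&\lesssim X_q+X_{q+1}\lesssim\Lambda\mu_{q-1}^{b^2/8}.
\end{align*}
Interpolate with $\vartheta=\frac1{2(1+b^2)}$ and set $\gamma=\vartheta/2$. This yields
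\[
\|v_{q+1}-v_q\|_{C_tC^\gamma}\lesssim\Lambda\mu_{q-1}^{-1/16}\qquad(q\ge1),
\]
and $\sum_{q\ge0}\mu_q^{-1/16}\le2\mu_0^{-1/16}$. So, for every $\omega$ and $t$, the sequence $v_q$ converges in $C([0,t];C^\gamma)$ and $R_q\to0$ uniformly on $[0,t]\times\T^3$. The limit $v$ is adapted and solves \eqref{sub} with $R=0$. Hence $u=Yv$ satisfies \eqref{weak}. Using \eqref{Xq} for $X_1$ and \eqref{Pb} for $v_1-v_0$, we also obtain
\begin{equation}\label{limit}
\|v\|_{C_tC^\gamma}\lesssim\mu_1^{1/8}\Lambda(t),\qquad
\|v-v_0\|_{C_{t,x}}\lesssim X_0(t)^{1/2}+\mu_0^{-1/16}\Lambda(t).
\end{equation}

\emph{Step 4: moments and growth.} Since $Y(t)\le e^{\beta(t)}$, \eqref{X0} and \eqref{limit} give
\begin{equation}\label{ubound}
\|u\|_{C_tC^\gamma}\le\exp\big(c'(t)(1+\beta(t)^{3/2})\big),
\end{equation}
where $c'$ is deterministic and non-decreasing, and depends on $M$ and $\mu_0$. As $\frac32<2$, \eqref{fernique} implies \eqref{mom}, and hence \eqref{M3} for every $\gamma'\in(0,\gamma)$. Thus $u$ is a weak solution.

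Choose $L>0$ with $\mathbf P(\beta(T)<L)>\kappa$, and let $\ft=T\wedge\inf\{t:\beta(t)\ge L\}$. The process $\beta$ is continuous and adapted, and $\beta(0)=0$. So $\ft$ is a strictly positive stopping time, $\beta(\ft)\le L$, and $\mathbf P(\ft\ge T)>\kappa$. The pathwise bound \eqref{ubound} at $t=\ft(\omega)$ gives \eqref{esssup}.

On $\{\ft\ge T\}$ we have $Y(T)\ge e^{-L-T/2}$ and $X_0(T)\le c(T)e^{2L}M$. In particular $\Lambda(T)\le\Lambda_M$ for a deterministic number $\Lambda_M$ that does not depend on $\mu_0$. By \eqref{limit}, on this event
\[
e^{L+T/2}\|u(T)\|_{L^2}\ge\|v(T)\|_{L^2}\ge MT\|U\|_{L^2}-c''\big(M^{1/2}+\mu_0^{-1/16}\Lambda_M\big),
\]
where $c''$ is deterministic and independent of $M$ and $\mu_0$. Choosing first $M$ and then $\mu_0$ large gives \eqref{growth}.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
Let
\[
\lambda=\mu^J,\qquad\tau=\mu/\lambda,
\]
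where the integer $J=J(m)\ge1$ is chosen in \eqref{J} below. Fix once and for all $g\in C_c^\infty((0,1))$, extended by zero, with $\int g^2=1$.

The construction takes place on all of $[0,\infty)$. For the estimates we fix $\omega$ and a time $t_*$, consider only times in $[0,t_*]$, and write $X=X(t_*)$ and $\|\cdot\|_0=\|\cdot\|_{C_{t_*,x}}$. Since $X\ge2$, constant factors can be absorbed into powers of $X$.

Call a function \emph{slow} if, for every $\ell\ge0$, its $C^\ell$ norm in space is at most $(\mu X)^{C(\ell)}$ at all times considered, where $C(\ell)$ depends on $\ell$ alone. In particular, $C(\ell)$ does not depend on $J$. Sums, products and space derivatives of slow functions are slow. By the chain rule, so are $e^{i\theta}$ for real slow $\theta$, and $f^{1/2}$ for slow $f\ge\mu^{-1}$.

\subsubsection{Mollification}
Let $\bar v$ and $\bar R$ be the parts of $v$ and $R$ with spatial frequencies $|k|\le\mu$. By Lemma \ref{fourier}(i) they are slow, and
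\begin{equation}\label{moll}
\|v-\bar v\|_0+\|R-\bar R\|_0\lesssim\mu^{-1/2}X .
\end{equation}
Using Lemma \ref{geom}, write $\bar R=\sum_{j=0}^5c_j\,\xi_j^{\otimes2}$, and set
\[
\rho(t)=\mu^{-1}+\max_j\|c_j(t)\|_{C^0},\qquad f_j=c_j+\rho.
\]
The $f_j$ are slow, and
\begin{equation}\label{fj}
\sum_{j=0}^5f_j\,\xi_j^{\otimes2}=\bar R+4\rho\,\Id,\qquad \mu^{-1}\le f_j\lesssim\|R\|_0+\mu^{-1/2}X .
\end{equation}
We extend $\xi_j,\eta_j,f_j$ to all $j\in\mathbb Z$ with period $6$.

\subsubsection{Perturbation}
We measure time by the clock $S(t)=\int_0^tY\,dr$, and write $dS=Y\,dr$ and $\partial_S=Y^{-1}\partial_t$. In case (A) this is ordinary time. For $n\in\mathbb Z$ let
\[
t_n=\inf\{t\ge0:S(t)\ge n\tau\}\in[0,\infty].
\]
Thus $t_n=0$ for $n\le0$. The \emph{slots} $[t_n,t_{n+1})$, $n\ge0$, form a locally finite partition of $[0,\infty)$, and each has $dS$-measure at most $\tau$. Let $g_n(t)=g(S(t)/\tau-n)$ and $g_n'(t)=g'(S(t)/\tau-n)$. When $t_n<\infty$, define
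\begin{equation}\label{amp}
a_n=\Big(\frac1\tau\int_{t_{n-6}}^{t_n}f_n\,dS\Big)^{1/2},\qquad
\theta_n(t)=\lambda\int_{t_n}^t\eta_n\cdot\bar v\,dS,\qquad
\phi_n=\lambda\,\eta_n\cdot x-\theta_n .
\end{equation}
On the $n$-th slot we set
\[
w^{(p)}=\sqrt2\,g_na_n\,\xi_n\cos\phi_n,\qquad Q=g_n^2a_n^2\,\xi_n^{\otimes2}.
\]
Both vanish near the endpoints of the slots. The perturbation is
\begin{equation}\label{w}
w=\PP\big(w^{(p)}+\dv\Gamma\big),\qquad \Gamma(t)=\int_0^t(\bar R+4\rho\,\Id-Q)\,dS,
\end{equation}
and we put $\tilde v=v+w$. The field $w$ is smooth in space and $C^1$ in time, takes values in $L^2_\sigma$, and vanishes at $t=0$.

\emph{The amplitude and the phase.} We have $a_n=0$ for $n\le0$. For $n\ge1$ the interval of integration in $a_n$ has $dS$-measure between $\tau$ and $6\tau$. So $a_n^2$ is slow and at least $\mu^{-1}$, and $a_n$ is slow. By \eqref{fj},
\begin{equation}\label{wp}
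\|a_n\|_{C^0}+\|w^{(p)}\|_0\lesssim\|R\|_0^{1/2}+\mu^{-1/4}X^{1/2}\lesssim X^{1/2}.
\end{equation}
The function $\theta_n$ is slow on the $n$-th slot, because $\lambda\tau=\mu$.

\emph{The corrector.} We claim that $\lambda\Gamma$ is slow. By \eqref{fj}, $\Gamma=\sum_{j=0}^5\Gamma_j\,\xi_j^{\otimes2}$ with
\[
\Gamma_j(t)=\int_0^tf_j\,dS-\sum_{n\equiv j\ (\mathrm{mod}\ 6),\ t_n\le t}a_n^2\int_0^tg_n^2\,dS .
\]
Let $n$ be the largest index in this sum, so that $S(t)<(n+6)\tau$. Each smaller index $n'$ contributes $\tau a_{n'}^2=\int_{t_{n'-6}}^{t_{n'}}f_j\,dS$. These contributions add up to $\int_0^{t_{n-6}}f_j\,dS$. Hence
\[
\Gamma_j(t)=\int_{t_{n-6}}^tf_j\,dS-a_n^2\int_0^tg_n^2\,dS .
\]
The interval $[t_{n-6},t]$ has $dS$-measure at most $12\tau$, and the last integral is at most $\tau$. So $\Gamma/\tau$ is slow, and therefore so is $\lambda\Gamma=\mu\Gamma/\tau$.

\emph{Oscillating terms.} Call a function \emph{fast} if on the $n$-th slot, for each $n$, it has the form
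\[
\operatorname{Re}\big(h_1e^{i\lambda\eta_n\cdot x}+h_2e^{2i\lambda\eta_n\cdot x}\big)\quad\text{with }h_1,h_2\text{ slow}.
\]
Since $e^{-i\theta_n}$ is slow, a slow multiple of $\cos\phi_n$, $\sin\phi_n$, $\cos2\phi_n$ or $\sin2\phi_n$ is fast. Below, $C$ denotes absolute constants. By Lemma \ref{fourier}(ii),
\begin{equation}\label{fast}
\|\mathcal Kh\|_0\le\lambda^{-s}(\mu X)^{C}\quad\text{if $h$ is fast and $\mathcal K$ has gain $s\in[0,1]$}.
\end{equation}
The field $w^{(p)}$ is fast. So is $\dv w^{(p)}$, because $\xi_n\cdot\eta_n=0$. Now
\begin{align*}
w-w^{(p)}&=-\nabla\Delta^{-1}\dv w^{(p)}-\mathcal Mw^{(p)}+\PP\dv\Gamma,\\
\cR(-\Delta)^mw&=\cR(-\Delta)^mw^{(p)}+\cR(-\Delta)^m\dv\Gamma .
\end{align*}
We apply \eqref{fast} to the terms with $w^{(p)}$, and Lemma \ref{fourier}(ii) at frequency zero to the slow field $\lambda\dv\Gamma$. This gives
\begin{equation}\label{lin}
\|w-w^{(p)}\|_0+\|\cR(-\Delta)^mw\|_0\le\lambda^{2m-1}(\mu X)^C.
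\end{equation}

\subsubsection{Reynolds stress}
On the $n$-th slot let
\[
E=\sqrt2\,\mu^{-1}g_n'a_n\,(\xi_n\otimes\eta_n+\eta_n\otimes\xi_n)\sin\phi_n .
\]
This term pays for switching the wave on and off. By \eqref{wp}, $\|E\|_0\lesssim\mu^{-1}X^{1/2}$. The main computation is that
\begin{equation}\label{h}
h:=\partial_Sw^{(p)}+\dv\big((\bar v+w^{(p)})^{\otimes2}-\bar v^{\otimes2}-Q-E\big)\quad\text{is fast.}
\end{equation}
To prove it, work on one slot, drop the index $n$, and write $\simeq$ for equality up to a fast function. For a slow symmetric matrix field $A$ and $j\in\{1,2\}$,
\[
\dv(Ae^{ij\phi})=ij\lambda\,A\eta\,e^{ij\phi}+(\dv A-ijA\nabla\theta)\,e^{ij\phi},
\]
and the real and imaginary parts of the last term are fast. Using this, together with $\partial_S\phi=-\lambda\,\eta\cdot\bar v$, $\xi\cdot\eta=0$, $|\eta|=1$ and $\lambda/\mu=\tau^{-1}$, we find
\begin{align*}
\partial_Sw^{(p)}&=\sqrt2\,\tau^{-1}g'a\,\xi\cos\phi+\sqrt2\,\lambda\,ga\,(\eta\cdot\bar v)\,\xi\sin\phi,\\
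\dv(\bar v\otimes w^{(p)}+w^{(p)}\otimes\bar v)&\simeq-\sqrt2\,\lambda\,ga\,(\eta\cdot\bar v)\,\xi\sin\phi,\\
\dv(w^{(p)}\otimes w^{(p)}-Q)&=\dv(Q\cos2\phi)\simeq0,\\
-\dv E&\simeq-\sqrt2\,\tau^{-1}g'a\,\xi\cos\phi .
\end{align*}
The right-hand sides add up to zero, which proves \eqref{h}.

Define the symmetric fields
\begin{align}
R_{\mathrm{quad}}&=\big[(\bar v+w^{(p)})^{\otimes2}-\bar v^{\otimes2}\big]-\big[(v+w)^{\otimes2}-v^{\otimes2}\big],\nonumber\\
\tilde R&=(R-\bar R)+R_{\mathrm{quad}}-E-\cR h-Y^{-1}\cR(-\Delta)^mw .\label{Rnew}
\end{align}
Since $\rho$ does not depend on $x$, \eqref{w}, \eqref{h} and \eqref{Rnew} give in turn
\begin{align*}
\partial_Sw&=\PP\big(\partial_Sw^{(p)}+\dv(\bar R-Q)\big)\\
&=\PP h-\PP\dv\big((\bar v+w^{(p)})^{\otimes2}-\bar v^{\otimes2}-E-\bar R\big)\\
&=-\PP\dv\big(\tilde v^{\otimes2}+\tilde R-v^{\otimes2}-R\big)-Y^{-1}(-\Delta)^mw .
\end{align*}
Multiply by $Y$, integrate from $0$, and add \eqref{sub}. As $w(0)=0$, this shows that $(\tilde v,\tilde R)$ satisfies \eqref{sub}.

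Both $\tilde v$ and $\tilde R$ are continuous in time with values in $H^2$, because $g_n$ and $g_n'$ vanish near the endpoints of the slots. The $t_n$ are stopping times. The quantities $a_n$ and $\theta_n(t)$ are used only on $\{t_n\le t\}$, where they are determined by the values of $(Y,v,R)$ on $[0,t]$. Hence $(\tilde v,\tilde R)$ is adapted, and it is a subsolution.

It remains to prove the estimates. By \eqref{fast}, \eqref{lin}, \eqref{h} and $Y^{-1}\le X$, there is an absolute constant $C_1\ge1$ such that
\[
\|w-w^{(p)}\|_0+\|\cR h\|_0+\|Y^{-1}\cR(-\Delta)^mw\|_0\le\lambda^{2m-1}(\mu X)^{C_1}.
\]
Because $C_1$ does not depend on $J$ and $m<\frac12$, we may now fix $J$ with
\begin{equation}\label{J}
J(1-2m)\ge C_1+1 .
\end{equation}
These three terms are then bounded by $\mu^{-1}X^{C_1}$. Together with \eqref{wp}, this proves \eqref{Pb}. Next, by \eqref{moll} and \eqref{wp},
\begin{align*}
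\|R_{\mathrm{quad}}\|_0&\lesssim\big(\|v-\bar v\|_0+\|w-w^{(p)}\|_0\big)\big(\|v\|_0+\|\bar v\|_0+\|w^{(p)}\|_0+\|w\|_0\big)\\
&\lesssim\mu^{-1/2}X^{2C_1}.
\end{align*}
All five terms of \eqref{Rnew} have now been bounded by a constant times $\mu^{-1/2}X^{2C_1}$, which proves \eqref{Pa}.

Finally, each of $\bar v$, $\bar R$, $\Gamma$, $w^{(p)}$, $E$, $h$ is slow or fast, so its $C^3$ norm in space is at most $(\lambda\mu X)^C$. The space $H^2$ is an algebra on which $\PP$, $\cR$ and $\cR(-\Delta)^m$ are bounded. Hence \eqref{w} and \eqref{Rnew} give $\tilde X(t_*)\le(\lambda\mu X)^{C}$ with a larger absolute constant $C$. Since $\lambda=\mu^J$, this is \eqref{Pc}. The constant $C_0$ depends on $m$ only through $J$, and one $J$ serves for all $m\le\frac14$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{fourier}}\label{further}
By the Cauchy--Schwarz inequality,
\[
\sum_{|k|>\mu}|\hat f(k)|\lesssim\mu^{-1/2}\|f\|_{H^2},\qquad
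\sum_k|\hat f(k)|\lesssim\|f\|_{H^2},\qquad
\sum_k\langle k\rangle|\hat f(k)|\lesssim\|f\|_{H^3}.
\]
The first two bounds give (i). For (ii), use $\langle n\rangle\le2\langle k\rangle\langle k+n\rangle$ and $s\in[0,1]$:
\[
\|\mathcal K(fe^{in\cdot x})\|_{C^0}\lesssim\sum_k\langle k+n\rangle^{-s}|\hat f(k)|\lesssim\langle n\rangle^{-s}\sum_k\langle k\rangle|\hat f(k)|\lesssim\langle n\rangle^{-s}\|f\|_{H^3}. \qed
\]

\subsection{The formulation on path space}\label{canon}
In \cite[Definitions 4.1 and 5.1]{Y21} a solution is a probability measure on path space. It must satisfy an initial condition (M1), a martingale or Wiener property (M2) for the right-continuous canonical filtration, and moment bounds (M3). Let $u$ be as in Definition \ref{def}. Then (M1) is clear, and (M3) is \eqref{M3}.

The right-continuous filtrations generated by $u$ and by $(u,B)$ are contained in $(\mathcal F_t)$. In case (A), \eqref{weak} shows that $\langle B,\psi\rangle$ is a functional of the past of $u$. It is therefore a continuous square-integrable martingale for the first filtration, with quadratic variation $t\|G^*\psi\|^2$. So the law of $u$ is a martingale solution. In case (M), $B$ is a Wiener process for the second filtration and \eqref{weak} holds. So the law of $(u,B)$ is a probabilistically weak solution. In both cases Theorem \ref{T2} distinguishes the laws of the velocities themselves.

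\end{document}
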